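\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rend}{\operatorname{end}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\up}{{\uparrow}}

\title[The validities of forcing potentialism]{The modal validities of forcing potentialism between S4.2 and S5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modal validities of a world in forcing potentialism are known to lie between S4.2 and S5, and both bounds are attained. We investigate the theories in between, assuming only that ZFC is consistent. Every finite partial order with a least and a greatest element is the exact frame of buttons of some model of ZFC, and every limit of the corresponding modal theories is the theory of validities of a model. Among the theories determined by finite frames with unrestricted clusters, those realized are precisely the Halld\'en-complete ones. Among the intermediate logics with the finite model property, the logics of buttons are precisely the Halld\'en-complete extensions of KC. In particular, continuum many theories are realized, the validities of a model need not be closed under necessitation, and for each $k$ there is a model with $k$ independent buttons but not $k+1$. This answers questions of Hamkins and L\"owe.
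\end{abstract}

\maketitle

\noindent
A potentialist who holds that the universe of sets can always be widened by forcing is committed to certain modal principles, and which principles these are depends on the world she occupies. Hamkins and Linnebo~\cite{HLi} found optimal bounds on such commitments for a range of potentialist systems. In forcing potentialism, $\Diamond\varphi$ means that $\varphi$ holds in some forcing extension. Let $\Val(W)$ be the set of propositional modal assertions that are true in $W$ under every substitution of sentences of set theory for their variables. For this system, and for the generic multiverse, which has the same validities, their theorem builds on work of Hamkins and L\"owe~\cite{HLo08} and states that every world obeys
$$\mathrm{S4.2}\ \subseteq\ \Val(W)\ \subseteq\ \mathrm{S5},$$
with each bound attained. If arbitrary parameters are allowed, the validities are always S4.2, and so we consider only sentences.

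The bounds do not say what happens between them. Hamkins and L\"owe asked whether any other theory can occur, whether $\Val(W)$ is always closed under necessitation, and whether a model can have an unpushed button while its independent families of buttons are bounded in size \cite[question~19 and the discussion following it]{HLo08}. Piribauer~\cite{Pir} proved that every model has a ground with validities S4.2. Esakia and L\"owe~\cite{EL} related the sentences that provably persist under forcing to the intermediate logic $\KC$ of weak excluded middle. Ha{\l}apacz~\cite{Hal} has recently studied, on the modal side, the theories that bound the number of independent buttons. We know of no published model whose validities are neither S4.2 nor S5.

We shall show that the interval is richly populated. Call a partial order \emph{bounded} if it has a least and a greatest element. For a finite bounded order $P$, let $\Lambda(P)$ consist of the assertions valid at the bottom of every frame obtained by replacing the points of $P$ with finite clusters. A logic is \emph{Halld\'en complete} if, whenever it contains a disjunction of two assertions having no variable in common, it contains one of them. The \emph{logic of buttons} of $W$ is the set of intuitionistic formulas whose G\"odel translations belong to $\Val(W)$.

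\begin{maintheorem}
Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item For every finite bounded order $P$ there is a model $W$ of $\ZFC$ with $\Val(W)=\Lambda(P)$, whose pure buttons, up to necessary equivalence, correspond exactly to the nonempty upward closed subsets of $P$.
\item An intersection of theories of the form $\Lambda(P)$ is $\Val(W)$ for some model $W$ of $\ZFC$ if and only if it is Halld\'en complete.
\item An intermediate logic with the finite model property is the logic of buttons of a model of $\ZFC$ if and only if it contains $\KC$ and is Halld\'en complete.
\item Continuum many normal modal theories have the form $\Val(W)$, and so does a theory that is not normal.
\end{enumerate}
\end{maintheorem}

Statement 2 applies to every normal theory between S4.2 and S5 that has the finite model property and whose finite frames remain frames for it when their clusters are enlarged. The theorem stops short of classifying all the theories $\Val(W)$, and we say at the end what remains open.

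The difficulty lies in excluding unwanted buttons. It is easy to label the extensions of a model by the points of $P$, but we must ensure that two extensions with the same label have pushed the same buttons, whatever forcing produced them. We shall prepare one well-behaved world for each label, and then pass to a model from which each of these worlds is missing only a few Cohen subsets of large cardinals. Every extension with a given label will supply substitutes for the missing sets, and will therefore have a copy of the corresponding world as a ground.

Several ingredients come from earlier work. Labelings are due to Hamkins and L\"owe~\cite{HLo08} and were developed with Leibman in~\cite{HLL}. Pushing finitely many buttons and then applying compactness is Hamkins's method for the maximality principle~\cite{Ham}. The Easton product over $L$ is a variant of Reitz's model without a bedrock~\cite{Rei}, and the existence of $L$-generic Cohen subsets was used as a control statement in~\cite{HLo13}. Section~\ref{S.labelings} reduces the problem to finding a suitable labeling, section~\ref{S.tools} provides the tools, section~\ref{S.finite} proves statement 1, and section~\ref{S.spectrum} deduces the rest.

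\section{Labelings and their validities}\label{S.labelings}

Our models are countable, and \emph{extension} always means set-forcing extension. The operators $\Box$ and $\Diamond$ are expressible in the language of set theory. A \emph{pure button} of $W$ is a sentence $b$ with $W\models\Diamond b\wedge\Box(b\to\Box b)$. We order the pure buttons by necessary implication and identify those that are necessarily equivalent.

Let $P$ be a finite bounded order with least element $\bot$. A \emph{$P$-frame} is a preorder obtained by replacing each point of $P$ with a nonempty finite cluster. An example is $P\times k$, ordered by the first coordinate. Thus $\varphi\in\Lambda(P)$ means that $\varphi$ is true throughout the bottom cluster of every Kripke model on a $P$-frame. Truth in such a model is unaffected by duplicating or identifying points of a cluster that carry the same truth assignment. So if $\varphi\notin\Lambda(P)$ has $m$ variables and $r<k=2^m$, then $\varphi$ fails at $(\bot,r)$ in some model on $P\times k$.

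\begin{definition}
A \emph{$P$-labeling} of $W$ consists of parameter-free definitions of an element $\ell\in P$ and a natural number $d$, evaluated in each extension of $W$, with the following properties.
\begin{enumerate}
\item[(L1)] $W$ has label $\ell=\bot$.
\item[(L2)] If an extension $U$ has label $x$, then every extension of $U$ has label at least $x$. For every $y\geq x$ and all $r<k<\omega$, some extension of $U$ has $\ell=y$ and $d\equiv r\pmod k$.
\end{enumerate}
The labeling \emph{decides} a sentence $\sigma$ if any two extensions of $W$ with the same label agree about $\Box\sigma$.
\end{definition}

The usual labeling argument gives an upper bound on the validities. When every sentence is decided, the bound is exact.

\begin{theorem}\label{T.labeling}
If $W$ has a $P$-labeling that decides every sentence, then $\Val(W)=\Lambda(P)$, and the pure buttons of $W$ are exactly the assertions $\ell\in A$, for nonempty upward closed $A\subseteq P$. Distinct sets $A$ give inequivalent buttons.
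\end{theorem}

\begin{proof}
Suppose that $\varphi(q_1,\dots,q_m)\notin\Lambda(P)$, and let $k=2^m$. Take a Kripke model on $P\times k$ in which $\varphi$ fails at $(\bot,d^W\bmod k)$, and let $\sigma_t$ assert that $q_t$ is true at $(\ell,d\bmod k)$. By (L2) and induction on $\chi$, an extension satisfies $\chi(\vec\sigma)$ exactly when $\chi$ is true at its point $(\ell,d\bmod k)$. So $\varphi(\vec\sigma)$ fails in $W$.

Conversely, suppose that $\varphi(\vec\sigma)$ fails in $W$ for some sentences $\vec\sigma$. Associate with each extension the pair $(x,v)$ consisting of its label and the truth assignment it gives to $\vec\sigma$. These pairs, ordered by the first coordinate, form a Kripke model on a $P$-frame. We claim that an extension $U$ satisfies $\chi(\vec\sigma)$ exactly when $\chi$ is true at its pair $(x,v)$. Only the modal step of the induction needs attention. If $U\models\Diamond\chi(\vec\sigma)$, then $\Diamond\chi$ is true at $(x,v)$, because labels do not decrease. If $\chi$ is true at $(y,v')$ with $y\geq x$, then some extension of $W$ with label $y$ satisfies $\chi(\vec\sigma)$, and hence $\Diamond\chi(\vec\sigma)$. Since the labeling decides $\neg\chi(\vec\sigma)$, all extensions with label $y$ satisfy $\Diamond\chi(\vec\sigma)$. One of them extends $U$, and so $U\models\Diamond\chi(\vec\sigma)$. This proves the claim, which shows that $\varphi\notin\Lambda(P)$.

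Finally, a pure button $b$ is necessarily equivalent to $\Box b$, and so its truth depends only on the label. The remaining assertions now follow from (L2).
\end{proof}

\section{Some tools for controlling the buttons}\label{S.tools}

Fix a finite bounded order with at least two points. By listing it from the top down, we may assume that it is $P=\{0,\dots,n\}$ with an order $\sqsubseteq$ such that $j\sqsubseteq i$ implies $j\geq i$. Thus $0$ is the top and $n$ is the bottom. Let $e\in\omega$ be a code for this order.

Fix also a countable model of $\ZFC+V{=}L$, which we call $L$. We shall speak as though it were transitive. If it is not, then extensions are formed as quotients of the class of names, and the arguments are unaffected, since our one external recursion has standard finite length.

\subsection{Nodes and tokens}

A \emph{node} is an increasing sequence $s=\langle\beta_0,\dots,\beta_i\rangle$ of ordinals with $i<n$. Its \emph{depth} is $i$ and its \emph{height} is $\beta_i$. The nodes form a forest under extension, so that we may speak of roots, parents, children and descendants. A \emph{token} is a pair $(s,\lambda)$ with $s$ a node and $\lambda$ an ordinal at least the height of $s$. We say that this token \emph{pays} $s$ and has \emph{level} $\lambda$. Every node can be paid at arbitrarily high levels.

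Given a class $Y$ of tokens, a node is \emph{paid} if some member of $Y$ pays it. Suppose that every node has at most one unpaid child. The \emph{run} of $s$ begins with $s$ and proceeds through unpaid children for as long as possible. Let $\rend(s)$ be one more than the depth of the last node of this run. A node $s$ is \emph{overpaid} if it is paid and
$$\rend(s)\not\sqsubseteq\depth(s).$$
In particular, a node with $\rend(s)=n$ is never overpaid. A root is \emph{settled} if it is paid or has an overpaid descendant.

We say that $Y$ is \emph{regular} if every node has at most one unpaid child and at most one root is unsettled. The \emph{spine} of $Y$ is then the run of the unsettled root, or the empty sequence if there is none. The \emph{label} of $Y$ is the number of nodes on its spine.

For example, let $P$ be the diamond, with $1$ and $2$ incomparable, and let $Y$ have spine $h_0,h_1,h_2$. Paying $h_2$ gives label $2$, and paying $h_1$ gives label $1$. If we pay both, then $h_1$ is overpaid, the root is settled, and the label is $0$.

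\begin{lemma}\label{L.spine}
Suppose that $Y$ is regular, with label $j$.
\begin{enumerate}
\item Every $Y'\supseteq Y$ is regular, its spine is an initial segment of the spine of $Y$, and its label $i$ has $j\sqsubseteq i$.
\item If $j\sqsubseteq i$ and $i\neq j$, then adding to $Y$ a token paying the spine node of depth $i$ produces a class with label $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly every node has at most one unpaid child in $Y'$. Write $\rend'$ for ends computed in $Y'$. Consider any node $s$, and let $u_1,\dots,u_r$ be the nodes after $s$ on its $Y$-run that are paid in $Y'$. If $r>0$, then
$$\rend'(s)=\depth(u_1),\qquad \rend'(u_t)=\depth(u_{t+1})\ \text{ for }t<r,\qquad \rend'(u_r)=\rend(s).$$
By transitivity, if no $u_t$ is overpaid in $Y'$, then $\rend(s)\sqsubseteq\rend'(s)$. This also holds when $r=0$.

Consequently, if $s$ is overpaid in $Y$, then $s$ or some $u_t$ is overpaid in $Y'$. So settled roots remain settled, and $Y'$ is regular. If a root $s$ is still unsettled in $Y'$, then no $u_t$ is overpaid, and so $j=\rend(s)\sqsubseteq\rend'(s)=i$. Otherwise $i=0$, the top of $P$. This proves statement 1.

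For statement 2, note that $i<j$, and so the spine has a node $u$ of depth $i$. If $i=0$, then paying $u$ settles the root. Otherwise, $u$ does not become overpaid, since $\rend(u)=j\sqsubseteq i$. Its ancestors are unpaid, and so the run of no other paid node changes. The root therefore remains unsettled, and its run now has $i$ nodes.
\end{proof}

\subsection{Blocks}

Let $\theta\leq\theta'$ each be zero or a limit ordinal, and say that a node is \emph{inside} $[\theta,\theta')$ if its height lies in this interval. A \emph{block} on $[\theta,\theta')$ is a set in $L$ of tokens of level less than $\theta'$, paying only inside nodes, with the following properties. Runs and descendants are computed here using inside nodes only.
\begin{enumerate}
\item[(B1)] Every inside node whose parent has height less than $\theta$ is paid.
\item[(B2)] Every inside node has at most one unpaid inside child.
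\item[(B3)] No inside node whose root has height less than $\theta$ is overpaid.
\item[(B4)] Every inside root is settled.
\end{enumerate}
By (B1), appending a block does not change the runs of earlier nodes. It follows that the union of a well-ordered sequence in $L$ of consecutive blocks is a block.

Blocks exist on every such interval. The \emph{standard block} leaves an inside node unpaid exactly when its last entry is the successor of the preceding entry, and pays each other inside node $s$ with the single token whose level is the height of $s$. In this block every root is paid and every node has end $n$.

Let $\BB_\theta$ be the class forcing whose conditions are the blocks on intervals $[\theta,\theta')$, with the interval recorded, ordered by appending blocks. Every set-length descending sequence has a lower bound. So $\BB_\theta$ adds no sets and satisfies the forcing theorem, and the union $X$ of a generic filter has $(L,\in,X)\models\ZFC$; see~\cite[chapter~2]{Fri}. We call $X$ generic, and we call the right endpoints of the conditions in the filter its \emph{cut points}. Below any condition ending at $\theta'$, the forcing is isomorphic to $\BB_{\theta'}$. Thus the part of $X$ above a cut point $\theta'$ is $\BB_{\theta'}$-generic, and conversely:
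\begin{equation}\label{E.exchange}
\text{any block on $[\theta,\theta')$, followed by a $\BB_{\theta'}$-generic, is $\BB_\theta$-generic.}
\end{equation}

\subsection{Worlds}

Let us now represent tokens by Cohen subsets. A cardinal of $L$ is \emph{available} if it has the form $\aleph^L_{\omega\cdot\alpha+j+2}$ with $j<\omega$. It is \emph{active} in a model if that model contains an $L$-generic filter on $\Add(\kappa,1)^L$, where $\kappa$ is the cardinal in question. For a class $C$ of available cardinals with $(L,\in,C)\models\ZFC$, let $\PP_C$ be the Easton product of the posets $\Add(\kappa,1)^L$ for $\kappa\in C$. By Easton's analysis~\cite[chapter~15]{Jec}, this forcing preserves $\ZFC$ and satisfies the forcing theorem, with a definition of the forcing relation that is uniform in $C$.

If $\kappa=\aleph^L_{\omega\cdot\alpha+j+2}$, then $\PP_{C\cap\kappa}$ has size less than $\kappa$ in $L$. Indeed, the factors below $\aleph^L_{\omega\cdot\alpha}$ have a product of size at most $\aleph^L_{\omega\cdot\alpha+1}$, and there are only finitely many others. Meanwhile, $\PP_{C\setminus\kappa}$ is ${<}\kappa$-closed. We shall use two standard consequences for a poset $\QQ\in L$ of size less than $\kappa$. First, \emph{any} generic filters $g\subseteq\QQ$ and $G\subseteq\PP_{C\setminus\kappa}$ are mutually generic, because $G$ adds no subsets of $\QQ$. Second, by Easton's lemma, $G$ adds no bounded subsets of $\kappa$ over $L[g]$.

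\begin{lemma}\label{L.active}
Suppose that $K=L[g]$ is an extension by forcing of size less than an available cardinal $\mu$, and that $G$ is generic for $\PP_C$, where $C\cap\mu=\emptyset$. The active cardinals of $K[G]$ are those of $K$, which are all less than $\mu$, together with the members of $C$.
\end{lemma}

\begin{proof}
No subsets of cardinals below $\mu$ are added over $K$. Suppose that $\kappa\geq\mu$ is available and not in $C$. Every subset of $\kappa$ in $K[G]$ lies in the extension of $K$ by the factors below $\kappa$, which is an extension of $L$ by forcing of size less than $\kappa$. Such forcing adds no new subset of $\kappa$ whose proper initial segments are all in $L$, since a single condition would decide unboundedly many of those segments. So $\kappa$ is not active.
\end{proof}

Enumerate the tokens in order of level, breaking ties by the constructible order, and assign to the $\alpha$th token the cardinal $\aleph^L_{\omega\cdot\alpha+e+2}$. We identify tokens with their cardinals, and so write $\PP_X$ for a class $X$ of tokens. Let $\kappa_\theta$ be the least cardinal assigned to a token of level at least $\theta$. Superscripts such as $X^{<\theta}$ and $G^{\geq\theta}$ denote restriction by level. For a model $U$, let $Y(U)$ be the class of tokens active in $U$. This class can only grow in extensions.

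A \emph{$\theta$-base} is an extension $K$ of $L$ by forcing of size less than $\kappa_\theta$. A \emph{$\theta$-tail} is a pair $(X,G)$, where $X$ is $\BB_\theta$-generic and $G$ is $\PP_X$-generic over $(L,\in,X)$. We call the resulting model $K[G]$ a \emph{world}. By lemma~\ref{L.active},
$$Y(K[G])=Y(K)\cup X,$$
and the tokens of $Y(K)$ have level less than $\theta$.

The same lemma shows that in every world, $e$ is the unique $j$ for which unboundedly many cardinals $\aleph^L_{\omega\cdot\alpha+j+2}$ are active. So $e$, the order $P$ and the class $Y(U)$ are definable in a world $U$ by formulas that do not depend on $P$. Define $\ell$ in $U$ to be the label of $Y(U)$. The active cardinals $\aleph^L_{\omega\cdot\alpha+j+2}$ with $j\neq e$ are bounded; define $d$ by writing their supremum as $\aleph^L_{\omega\cdot\gamma+d}$ with $d<\omega$. Let $\ell$ and $d$ be $0$ whenever these descriptions do not apply.

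\begin{lemma}\label{L.freeze}
Suppose that $K[G]$ is a world with tail $(X,G)$, and that $U$ is an extension of it satisfying $\psi(z)$, where $z\in L$. For every sufficiently large cut point $\theta$ of $X$, there is a $\theta$-base $K'\supseteq K[G^{<\theta}]$ such that $U=K'[G^{\geq\theta}]$ and
$$K'[G']\models\psi(z)\quad\text{for every $\theta$-tail }(X',G').$$
In particular, every extension of a world is a world.
\end{lemma}

\begin{proof}
Write $U=K[G][H]$, where $H$ is generic for a poset on an ordinal. For a large enough cut point $\eta$, that ordinal is less than $\kappa_\eta$ and the poset belongs to $K[G^{<\eta}]$. Then $K^*=K[G^{<\eta}][H]$ is an $\eta$-base, say $K^*=L[g]$ with $g\subseteq\QQ$, and $U=K^*[G^{\geq\eta}]$.

Some condition $(q,p)\in g\times G^{\geq\eta}$ forces $\psi(z)$. That it does so is a first-order assertion about $(L,\in,X^{\geq\eta})$, and this assertion is in turn forced by a condition in the generic filter on $\BB_\eta$. Let $\theta$ be any cut point beyond that condition and the support of $p$, and let $K'=K^*[G^{<\theta}]$.

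If $(X',G')$ is a $\theta$-tail, then by~\eqref{E.exchange}, the part of $X$ on $[\eta,\theta)$ followed by $X'$ is a $\BB_\eta$-generic through the same condition. The filter $g$, the part of $G$ on $[\eta,\theta)$ and the filter $G'$ are mutually generic, and their product contains $(q,p)$. So $K'[G']\models\psi(z)$.
\end{proof}

\begin{lemma}\label{L.moves}
Suppose that $U$ is a world for which $Y(U)$ is regular. Then $\ell$ and $d$ obey {\rm(L2)} at $U$ and at all its extensions.
\end{lemma}

\begin{proof}
By lemmas~\ref{L.spine} and~\ref{L.freeze}, every extension of $U$ is a world with a regular class of tokens, and labels do not decrease in $\sqsubseteq$. Any given node can be paid by forcing with the Cohen poset of a token of sufficiently high level, and by lemma~\ref{L.active} this activates no other token. So lemma~\ref{L.spine} allows us to reach any higher label. We can then arrange $d\equiv r\pmod k$ without activating a token, by forcing with $\Add(\aleph^L_{\omega\cdot\alpha+j+2},1)^L$ for a large $\alpha$ and some $j\neq e$ with $j+2\equiv r\pmod k$.
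\end{proof}

\section{Realizing the finite frames}\label{S.finite}

We come now to the central construction. The notation of the previous section remains in force.

\begin{theorem}\label{T.finite}
For every finite set $\Sigma$ of sentences, there is a world $W$ for which $\ell$ and $d$ form a $P$-labeling that decides every sentence in $\Sigma$.
\end{theorem}

\begin{proof}
We treat the labels in the order $0,1,\dots,n$. At stage $i$ we shall choose a limit ordinal $\theta_i$, a $\theta_i$-base $K_i$ and a set $S_i\subseteq\Sigma$. For $i<n$, we name the nodes
$$h_i=\langle\theta_0,\dots,\theta_i\rangle,\qquad\text{and, when }i+1<n,\qquad h_i'=\langle\theta_0,\dots,\theta_i,\theta_i+1\rangle.$$
Let $\psi_i$ assert that in every extension with label $i$, the sentences $\sigma\in\Sigma$ for which $\Box\sigma$ holds are exactly those in $S_i$. We shall arrange:
\begin{enumerate}
\item[$(*_i)$] For every $\theta_i$-tail $(X,G)$, the world $K_i[G]$ satisfies $\psi_i$, and its class of tokens is regular with spine $h_0,\dots,h_{i-1}$.
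\end{enumerate}

\smallskip\noindent\emph{The stages.}
Stage $i$ begins with a world $W_i$, presented with an $\eta_i$-tail $(X_i,G_i)$. Initially, $\eta_0=0$ and $W_0=L[G_0]$, whose class of tokens $X_0$ is regular with label $0$. For $i>0$, the world $W_i$ will have label $n$, and its spine will begin with $h_0,\dots,h_{i-1}$, followed by $h_{i-1}'$ if $i<n$.

By lemma~\ref{L.moves}, $W_i$ has extensions with label $i$. Among them choose $V_i$ so that
$$S_i=\{\,\sigma\in\Sigma\mid V_i\models\Box\sigma\,\}$$
is maximal under inclusion. Then $V_i\models\psi_i$, and by lemma~\ref{L.spine} its spine is $h_0,\dots,h_{i-1}$. If $0<i<n$, then $h'_{i-1}$ must be paid in $V_i$, and we fix a token $\tau_i\in Y(V_i)$ paying it. Apply lemma~\ref{L.freeze} to obtain a cut point $\theta_i>\eta_i$ of $X_i$ and a $\theta_i$-base $K_i$ with $V_i=K_i[G_i^{\geq\theta_i}]$, such that $(*_i)$ holds. We take $\theta_i$ above the level of $\tau_i$, when this token is defined, so that $\tau_i\in Y(K_i)$. Let $b_i$ be the block of $X_i$ on $[\eta_i,\theta_i)$. The base $K_i$ contains a generic filter for $\PP_{b_i}$.

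Suppose that $i<n$. Let $\eta_{i+1}=\theta_i+\omega$, let $c_i$ be the standard block on $[\theta_i,\eta_{i+1})$, and let $c_i^-=c_i\setminus\{(h_i,\theta_i)\}$. Take a $\theta_i$-tail $(X,G)$ through the condition $c_i$, and form $W_{i+1}$ from $K_i[G]$ by omitting the coordinate $(h_i,\theta_i)$ of $G$. This is a world. Its $\eta_{i+1}$-base is the extension of $K_i$ by the coordinates in $c_i^-$, and its tail $(X_{i+1},G_{i+1})$ is the part of $(X,G)$ from $\eta_{i+1}$ on.

The tokens of $W_{i+1}$ are those of $K_i[G]$, except that $h_i$ has become unpaid. The ancestors of $h_i$ are unpaid by $(*_i)$, and so no run of a paid node has changed. If $i>0$, then $h_i$ is now the only unpaid child of $h_{i-1}$. If $i=0$, then $h_0$ has no overpaid descendant, by the choice of $c_0$ and by (B3), and so it is now the only unsettled root. In either case, the spine consists of $h_0,\dots,h_{i-1}$ followed by the run of $h_i$ in the standard block. So $W_{i+1}$ is as promised, and the recursion continues.

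\smallskip\noindent\emph{The final world.}
Let $W=V_n$, and write $W=K_n[G]$, where $(X,G)$ is now the part of $(X_n,G_n)$ from $\theta_n$ on. This world has label $n$, and so $\ell$ and $d$ form a $P$-labeling of it by lemma~\ref{L.moves}. It contains every $K_i$, every generic we have retained for $c_i^-$ or $b_i$, and generics for the tokens $\tau_i$.

Let $Z_0$ be the union of the consecutive blocks
$$b_0,\ c_0,\ b_1,\ c_1,\ \dots,\ c_{n-1},\ b_n$$
with $X$. Obtain $Z$ from $Z_0$ by deleting the tokens $(h_i,\theta_i)$ for $i<n$ and adding $\tau_1,\dots,\tau_{n-1}$. Then $Z\subseteq Y(W)$. The effect of these changes is that $h_0$ becomes unpaid and, for $0<i<n$, the unpaid child of $h_{i-1}$ is $h_i$ instead of $h'_{i-1}$. Every node other than the $h_i$ keeps its run, and the newly paid nodes have end $n$. So $Z$ has the same overpaid nodes as $Z_0$, and it is regular with spine $h_0,\dots,h_{n-1}$.

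\smallskip\noindent\emph{Claim. If $U$ is an extension of $W$ with label $i<n$, then $U$ is an extension of $K_i[G']$ for some $\theta_i$-tail $(X',G')$.}

\smallskip
By lemma~\ref{L.spine}, the spine of $U$ is $h_0,\dots,h_{i-1}$. We first choose a finite set $F\subseteq Y(U)$. If $h_i$ is paid in $U$, as it must be when $i>0$, let $F$ consist of one token paying it. Otherwise $i=0$, and $h_0$ has a descendant $u$ that is overpaid in $U$. The run of $u$ in $Y(U)$ is an initial segment of its run in $Z$. Let $F$ contain a token paying $u$ and, if that segment is proper, a token paying the next node of the $Z$-run. Then $u$ has the same run in $Z\cup F$ as in $Y(U)$, and so it is overpaid in $Z\cup F$.

Choose a cut point $\theta>\theta_n$ of $X$ above the levels of $F$, and let $a$ consist of the tokens of $Z\cup F$ with levels in $[\theta_i,\theta)$. Let us verify that $a$ is a block on this interval. The interval is covered by the consecutive blocks $c_i,b_{i+1},\dots,b_n,X^{<\theta}$, which we call the constituents. The token $\tau_j$ has level below $\theta_i$ when $j\leq i$, and it pays an inside node when $j>i$. The tokens of $F$ also pay inside nodes. So $a$ pays exactly the inside nodes paid by $Z\cup F$. All children of inside nodes that have height at least $\theta$ are paid in $Z$, and so runs of inside nodes are the same in $a$ as in $Z\cup F$.
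\begin{enumerate}
\item[(B1)] An inside node that is unpaid in $Z$ and has a parent either lies in the same constituent as its parent or is some $h_j$ with $j\geq i$. For $j>i$, the parent of $h_j$ is inside. The node $h_i$ is paid by $F$ if $i>0$, and has no parent if $i=0$.
\item[(B2)] This holds because $Z\cup F$ is regular.
\item[(B3)] An inside node that is overpaid in $Z$ has its root in its own constituent. If $i=0$, then $F$ affects only the tree of $h_0$, which is an inside root. If $i>0$, then $F$ pays only $h_i$, which has end $n$, and it changes the run of no inside node.
\item[(B4)] Every inside root other than $h_0$ is settled in its constituent, and its tree has not been altered. The root $h_0$ is inside only when $i=0$, and then $F$ settles it.
\end{enumerate}
So $a$ is a block, and by~\eqref{E.exchange} the class $X'=a\cup X^{\geq\theta}$ is $\BB_{\theta_i}$-generic.

Next, $U$ contains an $L$-generic filter $H$ for $\PP_a$. To see this, divide $a$ into finitely many consecutive intervals in the enumeration of tokens. We can do so in such a way that each interval is either a single token from $F\cup\{\tau_1,\dots,\tau_{n-1}\}$, or a subset of one of the sets $c_j^-$, $b_j$ or $X^{<\theta}$. For each interval, $U$ contains a generic for the corresponding product. These filters are mutually generic, since the product of the earlier intervals is always smaller than the closure of the next. For the same reason, $G'=H\times G^{\geq\theta}$ is generic for $\PP_{X'}$. Thus $(X',G')$ is a $\theta_i$-tail, and
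$$L[G^{\geq\theta}]\ \subseteq\ K_i[G']\ \subseteq\ U.$$
The model $U$ is a set-forcing extension of $L[G^{\geq\theta}]$. The intermediate model theorem~\cite[lemma~15.43]{Jec} states that a set-forcing extension of a model is also a set-forcing extension of every intermediate model of $\ZFC$. So $U$ is an extension of $K_i[G']$, and the claim is proved.

\smallskip
It follows from the claim and $(*_i)$ that every extension $U$ of $W$ with label $i<n$ extends a model of $\psi_i$. The same is true for $i=n$, since $W\models\psi_n$. Hence, for $\sigma\in\Sigma$, we have $U\models\Box\sigma$ exactly when $\sigma\in S_i$, and so the labeling decides $\sigma$.
\end{proof}

\begin{theorem}\label{T.realize}
If $\ZFC$ is consistent, then for every finite bounded order $P$ there is a model $W_P$ of $\ZFC$ with $\Val(W_P)=\Lambda(P)$, whose lattice of pure buttons is isomorphic to the lattice of nonempty upward closed subsets of $P$.
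\end{theorem}

\begin{proof}
If $P$ has one point, then $\Lambda(P)=\mathrm{S5}$, and any model of the maximality principle will do~\cite{Ham,HLo08}. Otherwise, consider the theory asserting $\ZFC$, that $e$ is necessarily the code of $P$, that $\ell$ and $d$ form a $P$-labeling, and that this labeling decides $\sigma$, for each sentence $\sigma$. Every finite part of this theory has a model by theorem~\ref{T.finite}. Let $W_P$ be a countable model of the whole theory, and apply theorem~\ref{T.labeling}.
\end{proof}

This proves statement 1 of the main theorem. We assume from now on that $\ZFC$ is consistent.

\begin{corollary}
A finite lattice is isomorphic to the lattice of pure buttons of a model of $\ZFC$ if and only if it is distributive and its greatest element is not the join of two smaller elements. For each $k$, there is a model with $k$ independent buttons but not $k+1$.
\end{corollary}

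\begin{proof}
The pure buttons of a model are closed under conjunction and disjunction. If a disjunction of two of them is necessary, then one of them is true, and hence necessary. So the condition is required. Conversely, by Birkhoff's representation theorem, such a lattice is the lattice of upward closed subsets of a finite order that is empty or has a least element. Add a new top to that order, and apply theorem~\ref{T.realize}.

For the last assertion, let $P$ be the power set of $k$. In $W_P$, the statements $t\in\ell$ for $t<k$ are independent buttons. An independent family of $k+1$ buttons could be pushed in $2^{k+1}$ patterns, but the pattern is determined by the label, and there are only $2^k$ labels.
\end{proof}

\section{The spectrum of modal validities}\label{S.spectrum}

\subsection{Limits of finite frames}

The definitions of $\ell$ and $d$ were the same for all orders $P$. This uniformity allows us to pass to limits. Fix a nonprincipal ultrafilter on $\omega$, and let $\lim_j\Lambda(P_j)$ consist of the assertions belonging to $\Lambda(P_j)$ for almost all $j$.

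\begin{theorem}\label{T.limit}
For every sequence of finite bounded orders $P_j$, there is a model $W$ of $\ZFC$ with $\Val(W)=\lim_j\Lambda(P_j)$.
\end{theorem}

\begin{proof}
If almost all the $P_j$ have one point, then the limit is S5. So assume that none does. Let $W$ be a countable elementary substructure of the ultraproduct of the models $W_{P_j}$. If $\varphi$ belongs to the limit, then each of its substitution instances holds in almost all $W_{P_j}$, and hence in $W$.

Suppose that $\varphi(q_1,\dots,q_m)$ does not belong to the limit. Let $k=2^m$, and choose $r<k$ so that $d\equiv r\pmod k$ in almost all $W_{P_j}$. Let $\sigma_t$ be the following sentence: ``for the order $P$ coded by $e$, the variable $q_t$ is true at $(\ell,d\bmod k)$ in the first Kripke model on $P\times k$ in which $\varphi$ fails at $(\bot,r)$.'' These sentences do not depend on $j$. By the first paragraph of the proof of theorem~\ref{T.labeling}, the instance $\varphi(\vec\sigma)$ fails in almost all $W_{P_j}$, and so it fails in $W$.
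\end{proof}

\begin{theorem}\label{T.classify}
Suppose that $\Lambda$ is the intersection of a nonempty family of theories $\Lambda(P)$. The following are equivalent.
\begin{enumerate}
\item $\Lambda=\Val(W)$ for some model $W$ of $\ZFC$.
\item $\Lambda$ is Halld\'en complete.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) If $\varphi$ and $\psi$ have no variable in common and each has a false instance in $W$, then the two substitutions combine to give a false instance of $\varphi\vee\psi$. So every theory $\Val(W)$ is Halld\'en complete.

($2\to1$) Enumerate the assertions not in $\Lambda$ as $\varphi_0,\varphi_1,\dots$. By Halld\'en completeness, the disjunction of $\varphi_0,\dots,\varphi_j$, with their variables renamed apart, is not in $\Lambda$. So there is $P_j$ with $\Lambda\subseteq\Lambda(P_j)$ and $\varphi_0,\dots,\varphi_j\notin\Lambda(P_j)$. Then $\Lambda=\lim_j\Lambda(P_j)$, and theorem~\ref{T.limit} applies.
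\end{proof}

To see that this covers the normal theories mentioned in the introduction, suppose that such a theory $\Lambda$ omits $\varphi$. Then $\varphi$ fails at the root of a finite rooted frame for $\Lambda$, which is a $P$-frame for some bounded $P$. Enlarging clusters preserves $\Lambda$ by assumption, and shrinking them preserves any modal theory. So $\Lambda\subseteq\Lambda(P)$, while $\varphi\notin\Lambda(P)$.

Let us turn to the logic of buttons, which we denote by $\Int(W)$. The G\"odel translation $t$ replaces each variable $q$ with $\Box q$, commutes with conjunction, disjunction and falsity, and has $t(\varphi\to\psi)=\Box(t\varphi\to t\psi)$. Thus $\Int(W)=\{\,\varphi\mid t\varphi\in\Val(W)\,\}$. We use three standard facts~\cite{CZ}. The translations of the theorems of $\KC$ belong to S4.2. The finite rooted frames for $\KC$ are the finite bounded orders. And $t\varphi\in\Lambda(P)$ exactly when $\varphi$ is valid on $P$ as an intuitionistic frame.

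\begin{theorem}\label{T.int}
The following are equivalent for an intermediate logic $I$ with the finite model property.
\begin{enumerate}
\item $I=\Int(W)$ for some model $W$ of $\ZFC$.
\item $I$ contains $\KC$ and is Halld\'en complete.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) The theory $\Val(W)$ contains S4.2 and is Halld\'en complete, and $t$ commutes with disjunction.

($2\to1$) As in theorem~\ref{T.classify}, choose finite rooted frames $P_j$ for $I$ refuting the first $j$ formulas not in $I$. These are bounded orders. If $\Val(W)=\lim_j\Lambda(P_j)$, then $\Int(W)=I$.
\end{proof}

This proves statements 2 and 3 of the main theorem.

\subsection{Some theories that occur}

Write $x\up$ for the cone of points above $x$, including $x$. A map $f$ between orders is a \emph{p-morphism} if $f[x\up]=f(x)\up$ for all $x$. We say that $Q$ is an \emph{image} of $P$ if there is a p-morphism of $P$ onto $Q$. Such a map sends the bottom to the bottom, and pulling Kripke models back along it shows that $\Lambda(P)\subseteq\Lambda(Q)$.

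The Jankov--Fine formula $\delta_Q$ of a finite bounded order $Q$ has a variable $q_u$ for each $u\in Q$. It asserts $q_\bot$, that necessarily exactly one $q_u$ holds, and that necessarily $q_u\to\Diamond q_v$ when $u\leq v$ and $q_u\to\neg\Diamond q_v$ otherwise. A valuation making $\delta_Q$ true at the bottom of a $P$-frame is constant on clusters, and it amounts to a p-morphism of $P$ onto $Q$. So
\begin{equation}\label{E.jankov}
\neg\delta_Q\in\Lambda(P)\quad\Longleftrightarrow\quad Q\text{ is not an image of }P.
\end{equation}

McKinsey and Tarski~\cite{MT} found the first extension of S4 that is not normal. The same phenomenon occurs for forcing.

\begin{theorem}\label{T.nonnormal}
There are a model $W$ of $\ZFC$ and an assertion $\varphi\in\Val(W)$ with $\Box\varphi\notin\Val(W)$. In particular, a valid principle of forcing can cease to be valid in a forcing extension.
\end{theorem}

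\begin{proof}
Let $P$ be the seven-element order generated by
$$\bot<x,y,\qquad x<a,b,c,\qquad y<a,b,\qquad a,b,c<\top,$$
and let $Q=x\up$. Suppose that $f$ is a p-morphism of $P$ onto $Q$. Preimages of $a$, $b$ and $c$ form an antichain, and $\{a,b,c\}$ is the only three-element antichain of $P$. So $f$ permutes these points. Then $f(y)$ lies below two of them, and so $f(y)=x$. This is impossible, since $y\up$ has four elements and $x\up$ has five.

By~\eqref{E.jankov}, therefore, $\varphi=\neg\delta_Q$ is valid in $W_P$. But in an extension with label $x$, substituting $\ell=u$ for each $q_u$ makes $\delta_Q$ true. So this instance of $\Box\varphi$ fails in $W_P$.
\end{proof}

\begin{theorem}\label{T.continuum}
Continuum many normal modal theories have the form $\Val(W)$.
\end{theorem}

\begin{proof}
We use Jankov's method, with a familiar antichain of frames; see~\cite{CZ}. For $j\geq3$, let $Q_j$ have a bottom, a top, and points $a_k$ and $b_k$ for $k<j$, with $b_k<a_l$ exactly when $k\neq l$. We claim that if $f$ is a p-morphism of a cone of $Q_i$ onto $Q_j$, then $i=j$. Mark the points of $Q_j$ with primes. A p-morphism cannot increase the length of the longest chain above a point. So the cone is all of $Q_i$, and each $b_k'$ is $f(b_{l(k)})$ for some $l(k)$, with the function $l$ injective. The point $a_k'$ lies above some $b'_{k'}$, and so it is the image of some $a_m$. Since $a_k'$ is not above $b_k'$, we must have $m=l(k)$. If some $m<i$ were outside the range of $l$, then $f(b_m)$ would lie below every $a'_k$. It would therefore be the bottom, which has a longer chain above it than $b_m$ does. This proves the claim.

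Let $A\subseteq\{3,4,\dots\}$ be infinite, and let $A_m$ consist of its first $m+1$ elements. Form $R_m$ by taking disjoint copies of all the cones of all $Q_j$ with $j\in A_m$, identifying their tops, and adding a new bottom. Every proper cone of $R_m$ is isomorphic to one of these summands. Every summand is an image of $R_m$, by sending the new bottom to its bottom and the other summands to the top. So an assertion in $\Lambda(R_m)$ is true at all points of all models on $R_m$-frames. Thus $\Lambda(R_m)$ is normal, and so is $\Lambda_A=\lim_m\Lambda(R_m)$.

Let $Q_j^+$ be $Q_j$ with a new bottom. If $j\in A_m$, then $Q_j^+$ is an image of $R_m$, by sending the summands other than $Q_j$ to the top. Conversely, if $Q_j^+$ is an image of $R_m$, then $Q_j$ is an image of a proper cone of $R_m$, and so $j\in A_m$ by the claim. By~\eqref{E.jankov}, we have $\neg\delta_{Q_j^+}\in\Lambda_A$ exactly when $j\notin A$. The theories $\Lambda_A$ are therefore distinct, and each is realized by theorem~\ref{T.limit}.
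\end{proof}

This completes the proof of the main theorem. It follows that $\Val(W)$ can be undecidable. Meanwhile, many familiar theories also occur, such as the extensions of S4.2 by a bound on width, which are among those considered in~\cite{Hal}.

\begin{corollary}
For each $k\geq1$, the modal theory of the finite directed preorders of width at most $k$ is $\Val(W)$ for some model $W$ of $\ZFC$.
\end{corollary}

\begin{proof}
This theory is the intersection of the theories $\Lambda(Q)$, for finite bounded orders $Q$ of width at most $k$. Enumerate those orders, and form $P_j$ by stacking the first $j+1$ of them one above another. Then $P_j$ has width at most $k$. Each summand is an image of $P_j$, by sending everything below it to its bottom and everything above it to its top. So the theory is $\lim_j\Lambda(P_j)$.
\end{proof}

\subsection{Remaining questions}

The simplest complete answer would be that every Halld\'en-complete theory between S4.2 and S5 is $\Val(W)$ for some $W$. We have neither proved nor refuted this, and two issues remain.

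The first concerns clusters. In our models the dial $d$ can be reset without pushing a button, and so every cluster is infinite. We do not know whether a model can have validities S4.4, the theory of frames having a single point beneath one cluster. The second concerns infinite frames. Our construction treats finitely many labels in turn, and so it reaches only limits of finite frames. We do not know whether the finite model property can be omitted from theorem~\ref{T.int}.

Finally, the models $W_P$ were obtained by compactness and may be ill-founded. It would be interesting to know which theories are realized by transitive models.

\end{document}
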